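\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\newcommand{\rE}{{\mathbb E}}
\newcommand{\rR}{{\mathbb R}}
\newcommand{\rd}{{\rm d}}
\newcommand{\ind}{{\mathbf 1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{A Short Proof of the Optimal Rate of Direct Estimators in Systems of Ordinary Differential Equations Linear in Functions of the Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a system of differential equations is linear in functions of its parameters, these parameters can be estimated by smoothing the data and fitting the integrated system by linear least squares. Dattner and Klaassen proved a general rate theorem for this direct estimator and deduced $\sqrt n$-consistency for a local polynomial and for a step function smoother.

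We give a short, self-contained proof of these results. One identity reduces the general theorem to two estimates, and one argument handles both smoothers. The two $\sqrt n$-theorems are obtained under weaker conditions than before, and the speed of convergence of the weight measures drops out of the rate. One hypothesis of the general theorem has to be taken in the form in which the original proof uses it: we show that its printed form does not even imply consistency.
\end{abstract}

\tableofcontents

\section{Introduction}

The rate constants of a chemical reaction, an epidemic or an ecosystem usually have to be recovered from noisy measurements of a trajectory. A common model for such a trajectory is
\begin{equation}\label{ode}
x'(t)=g(x(t))\,\theta,\quad t\in[0,1],\qquad x(0)=\xi .
\end{equation}
Here $g:\rR^d\to\rR^{d\times p}$ is known and continuous, while the initial value $\xi\in\rR^d$ and the natural parameter $\theta$ are unknown. The latter has the form $\theta=h(\nu)\in\Theta=h(N)\subset\rR^p$, with $\nu\in N\subset\rR^q$ the parameter of interest. The Lotka--Volterra and FitzHugh--Nagumo systems are examples.

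Two-step methods avoid solving (\ref{ode}) numerically by substituting a smoothed trajectory into it. Versions that match derivatives are analyzed in \cite{Br,GK}. Matching integrals goes back to \cite{HJB}, and its rate theory is due to Dattner and Klaassen \cite{DK}. Their main result is a general rate theorem \cite[Theorem 2]{DK}, which yields $\sqrt n$-consistency in two experimental designs \cite[Theorems 3 and 4]{DK}. Later work treats window smoothers \cite{VDGW}, partially observed systems \cite{VD} and one-step improvements \cite{DG}. We know of no other proof of these three theorems.

The proof in \cite{DK} starts from explicit formulas with nested matrix inverses. It derives a rate for each of four random inner products in these formulas and combines the rates by telescoping. The hypotheses are then checked separately for the two smoothers, with a discretization argument for the supremum norm of the first.

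The present proof rests on two observations. First, the true trajectory fits the integrated system without residual. If the true parameter is subtracted inside the normal equations, only the errors of the smoother remain, and the Gram matrix need only converge, at no particular rate. Second, both smoothers are local weighted sums of the data. All that is required of their random part follows from two second moments and Kolmogorov's inequality.

The subtraction is a standard device in the perturbation theory of least squares (e.g., \cite{We}). For differential equations, the related view of the problem as a regression with errors in the variables is taken in \cite{CSW} for variable selection and in \cite{BMD} for weak-form estimation. From \cite{DK} we keep the Taylor expansion of the integrated regressors, the way variances are computed from the weights, the use of the point $t=0$ for identifiability, and the passage from $\theta$ to $\nu$. The properties of local polynomial weights are those of \cite[Section 1.6]{Ts}. All these steps are proved below, and no result of these papers is assumed.

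Section~\ref{sec:id} deals with identifiability, and Section~\ref{sec:method} with the estimator and the basic identity. Section~\ref{sec:asymp} states the results and compares them with those of \cite{DK}, including the hypothesis that needs correction. A discussion follows in Section~\ref{sec:disc}, and the Appendix contains the proofs.

\section{Identifiability}\label{sec:id}

We write $|\cdot|$ for the Euclidean norm of a vector or of the entries of a matrix, and $\|f\|_\infty=\sup_{t\in[0,1]}|f(t)|$. Throughout, $x$ is a fixed bounded solution of (\ref{ode}). Put
\[
G(t)=\int_0^t g(x(s))\,\rd s,\qquad D(t)=\big(I_d,\;G(t)\big),\qquad \beta=\binom{\xi}{\theta}.
\]
Then $D$ is a continuously differentiable $d\times(d+p)$ matrix function, and (\ref{ode}) reads
\begin{equation}\label{exact}
x=D\beta .
\end{equation}

A \emph{weight} is a nonrandom symmetric $d\times d$ matrix $W$ of finite signed Borel measures on $[0,1]$ for which
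\[
\ip{f}{f^*}_W=\sum_{k,j=1}^d\int_0^1 f_k\,f^*_j\,\rd W_{kj}
\]
is a semidefinite inner product on $\rR^d$-valued functions. For matrix functions $F,H$ with $d$ rows, $\ip FH_W$ is the matrix of inner products of their columns, and $\|F\|_W^2=\operatorname{tr}\ip FF_W$. The estimator uses weights $W_n$, and we abbreviate $\ip\cdot\cdot_{W_n}$ and $\|\cdot\|_{W_n}$ to $\ip\cdot\cdot_n$ and $\|\cdot\|_n$.

\paragraph{Condition W.} There is a weight $W$ with the following properties.
\begin{itemize}
\item[(i)] For each $k$, the support of $W_{kk}$ contains $0$, and $\|f\|_W=0$ implies $f_k=0$ almost everywhere with respect to $W_{kk}$.
\item[(ii)] $\int f\,\rd W_{n,kj}\to\int f\,\rd W_{kj}$ for all $k,j$ and all $f\in C^1[0,1]$.
\end{itemize}

Following the criterion of \cite[Proposition 1]{DK}, which is the form of identifiability used in the proofs there, we call $\theta$ \emph{identifiable} if $C_W=\ip GG_W$ is nonsingular. Since $\|x-\xi-G\eta\|_W^2=(\eta-\theta)^TC_W(\eta-\theta)$, this says that no $\eta\neq\theta$ satisfies the integrated system in the seminorm of $W$.

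\begin{proposition}\label{prop:id}
If Condition W(i) holds and $\theta$ is identifiable, then $M=\ip DD_W$ is positive definite.
\end{proposition}

\section{Methodological approach}\label{sec:method}

Let $\hat x_n$ be an estimator of $x$. As is implicit in \cite{DK}, it is jointly measurable and expectations may be taken inside its time integrals. Put
\[
\hat G_n(t)=\int_0^t g(\hat x_n(s))\,\rd s,\qquad \hat D_n=\big(I_d,\;\hat G_n\big),\qquad \hat M_n=\ip{\hat D_n}{\hat D_n}_n .
\]
The direct estimator $\hat\beta_n=(\hat\xi_n^T,\hat\theta_n^T)^T$ minimizes $\|\hat x_n-\hat D_n u\|_n$ over $u\in\rR^{d+p}$. It is well defined when $\hat M_n$ is positive definite, and then it is the solution of
\begin{equation}\label{normal}
\hat M_n\hat\beta_n=\ip{\hat D_n}{\hat x_n}_n .
\end{equation}
Block elimination in (\ref{normal}) gives the explicit formulas of \cite{DK}, which we shall not need.

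Write $e_n=\hat x_n-x$ and $\Delta_n=\hat D_n-D$. By (\ref{exact}), $\hat x_n-\hat D_n\beta=e_n-\Delta_n\beta$. Subtracting $\hat M_n\beta$ from both sides of (\ref{normal}) therefore gives the basic identity
\begin{equation}\label{key}
\hat M_n(\hat\beta_n-\beta)=\ip D{e_n}_n+\ip{\Delta_n}{e_n}_n-\ip{\hat D_n}{\Delta_n}_n\,\beta .
\end{equation}
The first term on the right is a nonrandom linear functional of $e_n$, and the other two contain the factor $\Delta_n$. So only $\ip D{e_n}_n$ and $\|\Delta_n\|_n$ need a rate.

To estimate $\nu$, take metrics $\rho_n$ on $\rR^p$ with $\kappa_1|u-v|\le\rho_n(u,v)\le\kappa_2|u-v|$ for constants $0<\kappa_1\le\kappa_2<\infty$. Choose $\hat\nu_n\in N$ with
\begin{equation}\label{nuhat}
\rho_n\big(h(\hat\nu_n),\hat\theta_n\big)\le\inf_{\nu'\in N}\rho_n\big(h(\nu'),\hat\theta_n\big)+\frac1n ,
\end{equation}
taking a minimizer whenever one exists.

\section{Asymptotic properties}\label{sec:asymp}

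We begin with the general theorem. Let $z_n=\hat x_n-\rE\hat x_n$, with components $z_{n,j}$.

\begin{theorem}\label{th:main}
Let Condition W hold and let $\theta$ be identifiable. Let $g$ be differentiable, and suppose that either
\begin{itemize}
\item[(a)] its first derivatives are Lipschitz on bounded sets and $\|\hat x_n\|_\infty=O_p(1)$, or
\item[(b)] its first derivatives are Lipschitz on $\rR^d$.
\end{itemize}
Let $c_n,d_n,v_n\to0$, and assume that for all $k,j$ and every bounded measurable $f:[0,1]\to\rR$,
\begin{gather}
\|\rE\hat x_n-x\|_\infty=O(c_n),\label{bias}\\
\int_0^1|z_n(t)|^2\,\rd t=O_p(d_n),\qquad \|z_n\|_n=O_p(1),\label{size}\\
\int_0^1\rE\Big(\int_0^t f(s)z_{n,j}(s)\,\rd s\Big)^2\rd W_{n,kk}(t)=O(v_n^2),\label{var1}\\
\rE\Big(\int_0^1 f\,z_{n,j}\,\rd W_{n,kj}\Big)^2=O(v_n^2).\label{var2}
\end{gather}
Then $\hat\beta_n$ is well defined with probability tending to one, and
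\[
(\hat\theta_n-\theta,\;\hat\xi_n-\xi)=O_p(r_n),\qquad r_n=c_n+d_n+v_n .
\]
If moreover $h$ has a Lipschitz inverse, then $\hat\nu_n-\nu=O_p(r_n+1/n)$. The term $1/n$ is absent if the infimum in (\ref{nuhat}) is attained with probability tending to one, in particular if $\Theta$ is open.
\end{theorem}

Theorem 2 of \cite{DK} requires continuous second derivatives in (a), bounded second derivatives in (b), and a rate $w_n$ in Condition W(ii). Its conclusion is $O_p(r_n+w_n)$. In these respects Theorem~\ref{th:main} is stronger. The term $1/n$ is the tolerance in (\ref{nuhat}). It also arises in the proof in \cite{DK}, and it is immaterial unless the rate is faster than $1/n$.

The remaining difference is (\ref{size}), in place of which \cite{DK} prints
\begin{equation}\label{printed}
\|z_n\|_n^2=O_p(d_n).
\end{equation}
The proof of Lemma 2 there uses this as a bound on $\int_0^1|z_n|^2\,\rd t$. That is justified if $W_n$ dominates a fixed positive multiple of $I_d\,\rd t$, and then (\ref{printed}) implies (\ref{size}). In general it is not justified, and the theorem as printed cannot be proved.

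\begin{proposition}\label{prop:counter}
There is an example in which all hypotheses of \cite[Theorem 2]{DK}, with (\ref{printed}) as printed, hold for $c_n=d_n=v_n=w_n=n^{-1/2}$, while $\theta=1$ and $\hat\theta_n\to-1$ in probability.
\end{proposition}

The two $\sqrt n$-theorems are not affected by this, because their smoothers satisfy (\ref{size}). We derive both from one statement. Suppose we observe
\begin{equation}\label{obs}
Y_i=x(t_i)+\varepsilon_i,\qquad 0\le t_1\le\dots\le t_n\le1,
\end{equation}
where the $\varepsilon_i$ are independent random vectors with $\rE\varepsilon_i=0$ and $\rE|\varepsilon_i|^2\le\sigma^2<\infty$. The times $t_i$ may coincide and may depend on $n$. Consider a linear smoother
\begin{equation}\label{lin}
\hat x_n(t)=\sum_{i=1}^nV_{n,i}(t)\,Y_i
\end{equation}
with nonrandom measurable coefficients $V_{n,i}$.

\paragraph{Condition L.} There are $b_n\to0$, numbers $a_{n,i}\ge0$ and a constant $C$ such that for all large $n$:
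\begin{itemize}
\item[(i)] $|V_{n,i}(t)|\le a_{n,i}\ind\{|t_i-t|\le b_n\}$ and $\sum_{i:\,|t_i-t|\le b_n}a_{n,i}\le C$ for all $t\in[0,1]$;
\item[(ii)] $s_n^2:=\sum_{i}a_{n,i}^2\le C$;
\item[(iii)] each $W_{n,kk}$ gives mass at most $Cb_n$ to every interval of length $b_n$.
\end{itemize}

\begin{theorem}\label{th:local}
Let Condition W hold, let $\theta$ be identifiable, and let $g$ have first derivatives that are Lipschitz on bounded sets. If the smoother (\ref{lin}) satisfies Condition L and (\ref{bias}) with $c_n\to0$, then the conclusions of Theorem~\ref{th:main} hold with $r_n=c_n+b_ns_n$.
\end{theorem}

\subsection{Smooth estimator of the solution}

Let $t_i=i/n$. Let $K$ be a bounded nonnegative measurable kernel that vanishes outside $[-1,1]$ and satisfies $K\ge K_{\min}>0$ on some interval $[-\delta,\delta]$, $\delta>0$. With $u_i=(t_i-t)/b_n$ and $U(u)=(1,u,\dots,u^\ell/\ell!)^T$, the local polynomial estimator of order $\ell$ is (\ref{lin}) with
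\[
V_{n,i}(t)=\frac{K(u_i)}{nb_n}\,U(0)^TB_n(t)^{-1}U(u_i),\qquad
B_n(t)=\frac1{nb_n}\sum_{i=1}^nK(u_i)\,U(u_i)U(u_i)^T .
\]
By $x\in C^\alpha$ we only require that $x$ has $m=\lceil\alpha\rceil-1$ derivatives on $[0,1]$ and that $x^{(m)}$ is H\"older continuous with exponent $\alpha-m$.

\begin{corollary}\label{cor:smooth}
Let $W_n$, $\theta$ and $g$ be as in Theorem~\ref{th:local}, let $x\in C^\alpha$ with $\alpha\ge1$, and let $\ell\ge\alpha-1$. Suppose that $b_n^{-1}=O(n^{1/2})$, $b_n=O(n^{-1/(2\alpha)})$, and that Condition L(iii) holds. Then $\hat\theta_n$ and $\hat\xi_n$ are $\sqrt n$-consistent. So is $\hat\nu_n$ if $h$ has a Lipschitz inverse.
\end{corollary}

The choice $\ell=\lfloor\alpha\rfloor$, $b_n=n^{-1/(2\alpha)}$ gives both cases of \cite[Theorem 3]{DK}. The restriction $\alpha\ge3/2$, imposed there when the second derivatives of $g$ are unbounded, is not needed. Neither is symmetry or Lipschitz continuity of $K$.

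Condition K of \cite{DK} prints its lower bound for $|K|$. It is applied there through \cite[Lemma 1.5]{Ts}, which concerns nonnegative kernels; if $K$ changes sign, $B_n(t)$ may be singular and the estimator undefined. We use $K\ge0$ only to bound $B_n(t)^{-1}$ uniformly, so the corollary also covers every signed kernel for which that bound holds.

\subsection{Step function estimator of the solution}

Suppose now that $J_i$ of the $n$ observations (\ref{obs}) are taken at time $i/I$, for $i=1,\dots,I$, where $\sum_iJ_i=n$. On the cell $((i-1)/I,\,i/I]$ let $\hat x_n$ be the average of these $J_i$ observations. The point $0$ is added to the first cell.

\begin{corollary}\label{cor:step}
Let $W_n$, $\theta$ and $g$ be as in Theorem~\ref{th:local}. Suppose that $\liminf I/\sqrt n>0$, that $\sum_{i=1}^I1/J_i=O(1)$, and that Condition L(iii) holds with $b_n=1/I$. Then $\hat\theta_n$ and $\hat\xi_n$ are $\sqrt n$-consistent. So is $\hat\nu_n$ if $h$ has a Lipschitz inverse.
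\end{corollary}

This contains \cite[Theorem 4]{DK}.

\section{Discussion}\label{sec:disc}

Identity (\ref{key}) shows why the speed of $W_n\to W$ is irrelevant. Without smoothing error the estimator equals $\beta$ for every weight with a nonsingular Gram matrix. Expanding the factors of the explicit formulas one at a time hides this cancellation.

This has a practical consequence. Theorems 3 and 4 of \cite{DK} require $W_n-W=O(n^{-1/2})$ in total variation. That excludes the natural choice of equal masses at the observation times with Lebesgue measure as the limit, which Corollaries~\ref{cor:smooth} and~\ref{cor:step} allow. The errors also need not be identically distributed, and the components of one error vector may be dependent.

\appendix
\section{Proofs}

We use two elementary bounds. Let $\tau_n=\sum_kW_{n,kk}$. Testing the inner product on constant vectors times $\ind_B$ shows that the matrix $W_n(B)$ is positive semidefinite for every Borel set $B$. Hence $|W_{n,kj}(B)|\le\tau_n(B)$, so the variation of each $W_{n,kj}$ is at most $\tau_n$. Together with the Cauchy--Schwarz inequality, this gives
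\begin{equation}\label{basic}
|\ip FH_n|\le\|F\|_n\|H\|_n,\qquad \|F\|_n^2\le d\int|F|^2\,\rd\tau_n .
\end{equation}
Condition W(ii) with $f=1$ gives $\tau_n([0,1])=O(1)$.

\subsection{Proof of Proposition~\ref{prop:id}}

Suppose $\|\zeta+G\eta\|_W=0$. The $k$th component of $\zeta+G\eta$ is continuous and vanishes $W_{kk}$-almost everywhere. It therefore vanishes on the support of $W_{kk}$, and in particular at $0$. As $G(0)=0$, we get $\zeta=0$. Then $\eta^TC_W\eta=0$, so $\eta=0$. \qed

\subsection{Proof of Theorem~\ref{th:main}}

Write $e_n=z_n+\bar e_n$, where $\|\bar e_n\|_\infty=O(c_n)$ by (\ref{bias}).

\medskip\noindent\emph{Step 1: $\ip D{e_n}_n=O_p(r_n)$.}
By (\ref{basic}), $\ip D{\bar e_n}_n=O(c_n)$. Each entry of $\ip D{z_n}_n$ is a sum of $d^2$ terms $\int D_{kl}\,z_{n,j}\,\rd W_{n,kj}$, and these are $O_p(v_n)$ by (\ref{var2}).

\medskip\noindent\emph{Step 2: $\|\Delta_n\|_n=O_p(r_n)$.}
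Each nonzero entry of $\Delta_n(t)$ has the form $\int_0^t\{\gamma(\hat x_n)-\gamma(x)\}\,\rd s$, with $\gamma$ an entry of $g$. Let $L_n$ be the Lipschitz constant of $\nabla\gamma$ on the closed ball of radius $\|x\|_\infty+\|\hat x_n\|_\infty$ about $0$ in case (a), and on $\rR^d$ in case (b). In both cases $L_n=O_p(1)$. Taylor's formula gives, at every time point,
\[
\big|\gamma(\hat x_n)-\gamma(x)-\nabla\gamma(x)^Tz_n\big|\le|\nabla\gamma(x)|\,|\bar e_n|+L_n\big(|\bar e_n|^2+|z_n|^2\big).
\]
By (\ref{bias}) and (\ref{size}), the integral of the right side over $[0,1]$ is $O_p(c_n+d_n)$. So, uniformly in $t$, the entry equals
\[
\sum_{j=1}^d\int_0^t\partial_j\gamma(x(s))\,z_{n,j}(s)\,\rd s+O_p(c_n+d_n).
\]
The functions $\partial_j\gamma(x(\cdot))$ are bounded. By (\ref{var1}), summed over $k$, and Markov's inequality, each of the $d$ integrals has $L^2(\tau_n)$ norm $O_p(v_n)$. Now apply (\ref{basic}).

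\medskip\noindent\emph{Step 3: conclusion.}
Since $D$ is $C^1$, Condition W(ii) gives $\ip DD_n\to M$. By (\ref{basic}) and Step 2,
\[
\big|\hat M_n-\ip DD_n\big|\le2\|D\|_n\|\Delta_n\|_n+\|\Delta_n\|_n^2=o_p(1).
\]
By Proposition~\ref{prop:id}, $\hat M_n$ is thus positive definite with probability tending to one, and $\hat M_n^{-1}=O_p(1)$. Also $\|\hat D_n\|_n=O_p(1)$, and $\|e_n\|_n=O_p(1)$ by (\ref{bias}) and (\ref{size}). Identity (\ref{key}) now yields
\[
|\hat\beta_n-\beta|\le|\hat M_n^{-1}|\Big\{|\ip D{e_n}_n|+\|\Delta_n\|_n\big(\|e_n\|_n+|\beta|\,\|\hat D_n\|_n\big)\Big\}=O_p(r_n).
\]

Finally, the true $\nu$ competes in (\ref{nuhat}), so $\kappa_1|h(\hat\nu_n)-\hat\theta_n|\le\kappa_2|\theta-\hat\theta_n|+1/n$. The term $1/n$ is absent when the infimum is attained. This happens whenever $\hat\theta_n\in\Theta$, an event whose probability tends to one if $\Theta$ is open. The triangle inequality and the Lipschitz property of $h^{-1}$ complete the proof. \qed

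\subsection{Proof of Theorem~\ref{th:local}}

We check the hypotheses of Theorem~\ref{th:main}, case (a), for $z_n=\sum_iV_{n,i}\,\varepsilon_i$. Let $\mu_n$ be the sum of $\tau_n$ and Lebesgue measure on $[0,1]$. By L(iii) there is a constant $\kappa$ such that $\mu_n$ gives mass at most $\kappa b_n$ to each interval $[t_i-b_n,t_i+b_n]$. The errors are independent and centered, so L(i) gives, for every signed measure $\mu$ with $|\mu|\le\mu_n$,
\begin{align}
\rE\Big|\int z_n\,\rd\mu\Big|^2&\le\sigma^2\sum_i\Big(\int V_{n,i}\,\rd\mu\Big)^2\le\sigma^2\kappa^2\,b_n^2s_n^2,\label{m1}\\
\rE\int|z_n|^2\,\rd\mu_n&\le\sigma^2\sum_i\int V_{n,i}^2\,\rd\mu_n\le\sigma^2\kappa\,b_ns_n^2 .\label{m2}
\end{align}
For $\|f\|_\infty\le1$, take $\rd\mu=f\ind_{[0,t]}\,\rd s$ and $\rd\mu=f\,\rd W_{n,kj}$ in (\ref{m1}). This gives (\ref{var1}) and (\ref{var2}) with $v_n=b_ns_n$. Since $s_n=O(1)$, (\ref{m2}) and (\ref{basic}) give (\ref{size}) with $d_n=b_ns_n$.

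It remains to bound $\|\hat x_n\|_\infty$. The sums $S_k=\sum_{i\le k}a_{n,i}(|\varepsilon_i|-\rE|\varepsilon_i|)$ have independent centered terms. Kolmogorov's inequality \cite[Theorem 22.4]{Bi} for such sums states that $P(\max_k|S_k|\ge u)\le\operatorname{var}(S_n)/u^2$. Here $\operatorname{var}(S_n)\le\sigma^2s_n^2=O(1)$. For each $t$, the indices $i$ with $|t_i-t|\le b_n$ are consecutive, so L(i) gives
\[
|z_n(t)|\le\sum_{i:\,|t_i-t|\le b_n}a_{n,i}|\varepsilon_i|\le C\sigma+2\max_k|S_k| .
\]
The right side does not depend on $t$ and is $O_p(1)$. With (\ref{bias}) this shows $\|\hat x_n\|_\infty=O_p(1)$. \qed

\subsection{Proof of Corollary~\ref{cor:smooth}}

Note that $b_n\to0$ and $nb_n\to\infty$. For a unit vector $v\in\rR^{\ell+1}$ let $Q=v^TU$, a nonzero polynomial. For large $n$ and every $t$, one of the intervals $[t-\delta b_n,t]$ and $[t,t+\delta b_n]$ lies in $[0,1]$. The points $u_i$ then form a grid of mesh $1/(nb_n)$ on $H=[-\delta,0]$ or on $H=[0,\delta]$. Since $Q^2$ is bounded and Lipschitz on $H$, uniformly in $v$,
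\[
v^TB_n(t)v\ge\frac{K_{\min}}{nb_n}\sum_{i:\,u_i\in H}Q(u_i)^2\ge K_{\min}\int_HQ(u)^2\,\rd u-O\Big(\frac1{nb_n}\Big)
\]
uniformly in $v$ and $t$. The integral is positive and continuous in $v$ on the unit sphere, hence bounded away from zero. So $B_n(t)^{-1}$ is uniformly bounded for large $n$.

Consequently $|V_{n,i}(t)|\le C_0(nb_n)^{-1}\ind\{|t_i-t|\le b_n\}$ for a constant $C_0$. A window of radius $b_n$ contains at most $2nb_n+1$ time points. Thus L(i) holds with $a_{n,i}=C_0/(nb_n)$, and $s_n=C_0/(b_n\sqrt n)=O(1)$, which is L(ii).

By the definition of $B_n(t)$ we have $\sum_iV_{n,i}(t)U(u_i)^T=U(0)^T$, so the smoother reproduces polynomials of degree at most $\ell$. Applied to the Taylor polynomial $P_t$ of $x$ at $t$ of degree $m\le\ell$, this gives
\[
|\rE\hat x_n(t)-x(t)|=\Big|\sum_iV_{n,i}(t)\{x(t_i)-P_t(t_i)\}\Big|=O(b_n^\alpha)
\]
uniformly in $t$. Theorem~\ref{th:local} applies with $r_n=b_n^\alpha+C_0n^{-1/2}=O(n^{-1/2})$. \qed

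\subsection{Proof of Corollary~\ref{cor:step}}

Take $b_n=1/I$, and give each observation at time $i/I$ the bound $a=1/J_i$. A window of radius $b_n$ contains at most three distinct times, so L(i) holds with $C=3$. Moreover $s_n^2=\sum_i1/J_i=O(1)$, and the bias is at most $\|x'\|_\infty/I$. Theorem~\ref{th:local} applies with $r_n=O(1/I)=O(n^{-1/2})$. \qed

\subsection{Proof of Proposition~\ref{prop:counter}}

Take $d=p=1$, $g=\cos$, $\xi=0$ and $\theta=1$. Let $W$ be Lebesgue measure, and let $W_n$ be the uniform distribution on the grid $\{0,1/n,\dots,1\}$. Then $C_W=\int_0^1x^2\,\rd t>0$, and $\int f\,\rd(W_n-W)=O(1/n)$ for Lipschitz $f$.

Let $\tilde x_n$ be the estimator of Corollary~\ref{cor:smooth} with $\alpha=\ell=1$ and $b_n=n^{-1/2}$; Condition L(iii) holds for this bandwidth. By the proofs above, $\|\tilde x_n\|_\infty=O_p(1)$, and $\tilde x_n$ satisfies (\ref{bias}), (\ref{var1}), (\ref{var2}) and (\ref{printed}) with all rates equal to $n^{-1/2}$. Its direct estimator $\tilde\theta_n$ tends to $1$ in probability.

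Let $\omega_1,\dots,\omega_n$ be independent symmetric random signs, independent of the data. Put $\hat x_n=\tilde x_n+\pi\omega_i$ on $((i-1)/n,\,i/n)$ and $\hat x_n=\tilde x_n$ on the grid. This changes neither the mean nor the values on the support of $W_n$. It adds at most $\pi$ to the supremum norm and at most $\pi^2\|f\|_\infty^2/n$ to the left side of (\ref{var1}). So $\hat x_n$ satisfies the same hypotheses. But $\cos\hat x_n=-\cos\tilde x_n$ off the grid, so $\hat G_n$ changes sign, and $\hat\theta_n=-\tilde\theta_n\to-1$ in probability. \qed

\end{document}
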